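# A Supersymmetric Anomaly-free Atlas for Three or More Singlets and Any Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charges of a gauged $U(1)_X$ extension of the minimal supersymmetric standard model (MSSM) must solve six diophantine equations if local anomalies are to cancel. For three additional singlet superfields, Allanach, Madigan and Tooby-Smith parameterised the solutions and listed those with charges up to 10. We parameterise the solutions for every number $n\ge3$ of singlets. This includes even $n$, and so the case of three right-handed neutrinos plus a flavon. We also prove that, for every $n\ge2$, the number of inequivalent solutions with charges up to $K$ is asymptotic to a positive constant times $K^{8+n}$. A single polynomial map, with no case distinctions, produces all but a vanishing fraction of them. The parameterisation also applies to the non-supersymmetric model with any $n\ge5$.

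## 1 Introduction

A chiral gauge theory is consistent only if its anomalies cancel. When the gauge algebra of the Standard Model (SM) is enlarged by a $\mathfrak u(1)_X$, this constrains the same integer charges that fix the couplings of the new $Z'$ boson. The anomaly cancellation conditions (ACCs) include a quadratic and a cubic equation, and no general method finds all integer solutions of such a system.

Several cases are nevertheless understood. Pure $U(1)$ theories were solved in Refs. [2,3]. For the SM plus singlets, Ref. [4] gave a numerical atlas. Ref. [5] solved the equations that do not involve the singlets and showed that five singlets always suffice to cancel the rest. Ref. [6] found the general solution for three singlets by means of a double point, and noted that the method extends to odd $n\ge3$. Ref. [1], our starting point, solved the MSSM with three singlets using a line of double points, and listed all solutions up to *height* (largest absolute charge) 10. Both three-singlet solutions have since been formalised [7]. More recent work treats one $\mathfrak u(1)$ with an arbitrary semisimple summand [8], where the parameterisations typically miss many solutions, and pure $\mathfrak u(1)^2$ theories [9].

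Two gaps remain. The first is an even number of singlets, for which the double points used in Refs. [1,6] are lost. Yet $n=4$ is a natural choice in a supersymmetric theory, since the flavon that breaks $U(1)_X$ adds a fermion to the three right-handed neutrinos. The second is the size of the atlas beyond height 10. Counting by height has been discussed for other anomaly problems [10,11], but we know of no asymptotic formula for a three-family $Z'$ model. The general theorem for a cubic and a quadric [12] asks for a smooth intersection in at least 37 variables, and so does not apply.

We address both gaps. After fixing the equations in §2, we count their solutions in §3 and parameterise them in §4. Checks by hand follow in §5, consequences for model building in §6, and a summary in §7. No computer calculation is used.

All fermions are taken to be left-handed, with the conventions of Table 1. Ref. [1] quotes the opposite charges for $U,D,E,N$.

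| Superfield | $\hat Q_i$ | $\hat U^c_i$ | $\hat D^c_i$ | $\hat L_i,\hat H_d$ | $\hat H_u$ | $\hat E^c_i$ | $\hat N^c_j$ |
|---|---|---|---|---|---|---|---|
| $X$ charge | $Q_i$ | $U_i$ | $D_i$ | $L_i,L_4$ | $H$ | $E_i$ | $N_j$ |
| Dimension $d$ | 6 | 3 | 3 | 2 | 2 | 1 | 1 |
| Hypercharge $Y$ | 1 | −4 | 2 | −3 | 3 | 6 | 0 |

*Table 1. Field content, with $i=1,2,3$ and $j=1,\dots,n$.*

## 2 $\mathfrak u(1)_X$ Extension of the MSSM with $n$ Singlets

### 2.1 Anomaly cancellation conditions

Let $X$ be the vector of all $17+n$ charges $X_\phi$, where $\phi$ labels the fields. Divide the fields into six *types* $\sigma=Q,U,D,L,E,N$, counting $H$ as type $L$. A bar denotes the sum of the charges of one type. The linear ACCs are the vanishing of

$$
\begin{aligned}
\ell_1&=2\bar Q+\bar U+\bar D, & \ell_3&=\bar Q+8\bar U+2\bar D+3\bar L+6\bar E,\\
\ell_2&=3\bar Q+\bar L, & \ell_4&=6\bar Q+3\bar U+3\bar D+2\bar L+\bar E+\bar N.
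\end{aligned}\tag{1}
$$

Define

$$
c(X,X',X'')=\sum_\phi d_\phi X_\phi X'_\phi X''_\phi,\qquad
q(X,X')=\tfrac16c(Y,X,X')=\sum_\phi w_\phi X_\phi X'_\phi. \tag{2}
$$

The weights $w$ are $1,-2,1,-1,1,1,0$ for $Q,U,D,L,H,E,N$. The remaining two ACCs are

$$q(X,X)=0,\qquad c(X,X,X)=0. \tag{3}$$

(The quadratic ACC is displayed in Ref. [1] with the doublet signs reversed. Our signs agree with the form $q$ used in its analytic solution.)

As in Ref. [1], two solutions are *equivalent* if they differ by a rescaling and by a relabelling of fields with identical SM representations.

### 2.2 The linear conditions

The solutions of (1) are the vectors for which $(\bar Q,\bar U,\bar D,\bar L,\bar E,\bar N)$ has the form

$$y(a,b)=(a,\ -a-b,\ b-a,\ -3a,\ 3a+b,\ 3a-b). \tag{4}$$

They form a space $W$ of dimension $13+n$. Its lattice $\Gamma$ of integer points is freely parameterised by $a$, $b$ and all but one of the charges of each type.

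A single family with charges $y(a,b)$ also solves (3). It is a combination of hypercharge $y(1,3)$ and $B-L\propto y(1,0)$. Comparing coefficients gives the identity

$$
\sum_\sigma d_\sigma\, y_\sigma(a,b)^2\,\bar\sigma
=8a(b-3a)\ell_1+2b(3a-b)\ell_2+2ab\,\ell_3+(3a-b)^2\ell_4, \tag{5}
$$

so the left-hand side vanishes on $W$.

## 3 Number of Solutions up to Any Height

**Result 1.** *Let $n\ge2$. There is a constant $\kappa_n>0$ such that the number of integer solutions of height at most $K$ is*

$$\mathcal N(K)=\kappa_nK^{8+n}+O(K^{8+n-1/33}). \tag{6}$$

*Of these, only $O(K^{8+n-1/33})$ lie on any given rational hyperplane of $W$.*

We use the Hardy–Littlewood circle method [13]. Wooley treated a diagonal cubic, a diagonal quadratic and one linear equation in this way [14, §8]. Here there are four linear equations, and the singlets are absent from the quadratic.

### 3.1 Exponential sums

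Write $e(x)=e^{2\pi ix}$. We need two published theorems, in which $\epsilon>0$ is small and $M$ is a large integer.

- **Wooley** [14, Theorem 1.1]. The system $\sum_{i=1}^6(x_i^j-x_{i+6}^j)=0$, $j=1,2,3$, has $O(M^{6+\epsilon})$ solutions with $1\le x_i\le M$. The system is translation invariant, so any interval of length $M$ may be used.
- **Baker** [15, Theorem 4]. Suppose that $\big|\sum_{x=1}^Me(\gamma_3x^3+\gamma_2x^2+\gamma_1x)\big|\ge V>M^{11/12+\epsilon}$. Then there are integers $k_j$ and $1\le r\le M^\epsilon(M/V)^3$ with $|r\gamma_j-k_j|\le M^{\epsilon-j}(M/V)^3$ for $j=1,2,3$.

For $\alpha=(\alpha_2,\alpha_3)$ in the torus $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ and $\theta\in\mathbb R^{17+n}$, put

$$
\mathcal F(\alpha,\theta)=\sum_{X\in\Gamma,\ |X_\phi|\le K}e\big(\alpha_2q(X,X)+\alpha_3c(X,X,X)+\theta\cdot X\big).
$$

Then $\mathcal N(K)=\int_{\mathbb T^2}\mathcal F(\alpha,0)\,d\alpha$. Let $\mathbf l_\phi\in\mathbb Z^4$ list the coefficients of $X_\phi$ in (1). Imposing (1) by an integral gives

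$$
\mathcal F=\int_{\mathbb T^4}\prod_\phi f_\phi\,d\eta,\qquad
f_\phi=\sum_{|x|\le K}e\big(d_\phi\alpha_3x^3+w_\phi\alpha_2x^2+(\mathbf l_\phi\cdot\eta+\theta_\phi)x\big).
$$

The major arcs $\mathfrak M(P)$ consist of the points with $\alpha_j=k_j/r+\beta_jK^{-j}$, where $1\le r\le P$, $\gcd(k_2,k_3,r)=1$ and $|\beta_j|\le P$. Set $P=K^{1/8}$. For large $K$ these arcs are disjoint, and their total measure is $O(P^5K^{-5})$.

### 3.2 Minor arcs

Consider the 18 fields other than $H,N_3,\dots,N_n$. We claim that, uniformly in $\theta$,

$$\int_{\mathbb T^6}\prod_{18\text{ fields}}|f_\phi|\,d\alpha\,d\eta=O(K^{9+\epsilon}). \tag{7}$$

By the inequality of arithmetic and geometric means, it suffices to bound the integral of $|f_Q^3f_U^3f_D^3f_E^3f_L^4f_N^2|$, with one field chosen from each type. Abbreviate $[\sigma;\sigma',\sigma'']=|f_\sigma^{12}f_{\sigma'}^2f_{\sigma''}^2f_N^2|$. The integrand equals

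$$
\big([Q;U,L]\,[U;Q,L]\,[D;E,L]\,[E;D,L]\big)^{1/5}\,\big([L;Q,U]\,[L;D,E]\big)^{1/10}.
$$

The six exponents add up to one. By Hölder's inequality, we need only bound the integral of each bracket.

We have $\det(\mathbf l_Q,\mathbf l_U,\mathbf l_L,\mathbf l_N)=-24$ and $\det(\mathbf l_D,\mathbf l_E,\mathbf l_L,\mathbf l_N)=-6$. In each bracket, therefore, the four linear coefficients $\mathbf l\cdot\eta+\theta$ are independent and uniformly distributed on $\mathbb T$. Each of the three squares integrates over its own linear coefficient to $O(K)$. The twelfth power has $d_\sigma w_\sigma\neq0$, so its integral counts solutions of Wooley's system and is $O(K^{6+\epsilon})$. This proves (7).

Next, apply Baker's theorem with $V=K^{31/32}$ to the halves $x>0$ and $x<0$ of $f_H$. Its cubic and quadratic coefficients are $2\alpha_3$ and $\alpha_2$. Since $3/32<1/8$, a half of size at least $V$ forces $\alpha\in\mathfrak M(P/2)$. Elsewhere $f_H=O(K^{31/32})$. Bounding the last $n-2$ singlet sums by $O(K)$ each, we obtain

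$$\int_{\mathbb T^2\setminus\mathfrak M(P/2)}|\mathcal F(\alpha,\theta)|\,d\alpha=O(K^{8+n-1/33}), \tag{8}$$

again uniformly in $\theta$.

This already gives the second part of Result 1. For a non-zero linear form $h\cdot X$ on $W$ with integer coefficients, the number of solutions with $h\cdot X=0$ is

$$\int_{\mathbb T^2}\int_0^1\mathcal F(\alpha,zh)\,dz\,d\alpha.$$

Outside $\mathfrak M(P)$ we use (8). Inside, the inner integral is a sum over $O(K^{12+n})$ lattice points, so the contribution is $O(K^{7+n}P^5)$, which is smaller.

### 3.3 Major arcs

Let $\mathcal B$ be the set of real points of $W$ with all $|X_\phi|\le1$. Normalise volume so that $\Gamma$ has covolume one, and define

$$
G(r,k)=r^{-13-n}\sum_{X\in\Gamma/r\Gamma}e\Big(\frac{k_2q+k_3c}{r}\Big),\qquad
I(\beta)=\int_{\mathcal B}e(\beta_2q+\beta_3c)\,dX,
$$

where $q=q(X,X)$ and $c=c(X,X,X)$.

On $\mathfrak M(P)$, split $\mathcal F$ into residue classes modulo $r$ and replace the sum over each class by an integral. The boundary of $K\mathcal B$ and the variation of the phase across a lattice cell together give an error $O\big((K/r)^{12+n}(1+|\beta|)\big)$ per class. Hence

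$$\mathcal F(\alpha,0)=K^{13+n}G(r,k)I(\beta)+O(K^{12+n}P^2). \tag{9}$$

Since $d\alpha=K^{-5}d\beta$, the error integrates to $O(K^{8+n}/P)$.

Now compare (8) and (9) on $\mathfrak M(P)\setminus\mathfrak M(P/2)$. The sum and integral of $|G\,I|$ over the shell $P/2<\max(r,|\beta_2|,|\beta_3|)\le P$ must be $O(P^{-8/33})$. This quantity does not involve $K$, so the bound holds for every large $P$, on choosing $K=P^8$.

Summing over dyadic shells shows that the combined sum and integral of $GI$ converges absolutely, with tail $O(P^{-8/33})$. As $G=1$ for $r=1$, and $I$ is continuous with $I(0)>0$, the two factors converge absolutely on their own. We have proved (6), with

$$\kappa_n=\mathfrak S\,\mathfrak J,\qquad \mathfrak S=\sum_{r\ge1}\ \sum_{\substack{k\bmod r\\ \gcd(k_2,k_3,r)=1}}G(r,k),\qquad \mathfrak J=\int_{\mathbb R^2}I(\beta)\,d\beta. \tag{10}$$

### 3.4 Positivity of the constant

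Give the charged fields of the three families the charges $y(1,0)$, $-y(1,0)$ and $y(1,0)$. Set $N_1=3$ and all other charges to zero. This defines a solution $X_0$.

The pair $\big(q(X_0,Z),\,c(X_0,X_0,Z)\big)$ equals $(2,0)$ for the vector $Z$ with $Q_1=-Q_2=1$. It equals $(0,9)$ for the vector with $N_1=-N_2=1$. Here and below, unlisted entries are zero. Both vectors lie in $W$, so $X_0$ is a non-singular solution.

The inner sum in $\mathfrak S$ is multiplicative in $r$. Thus $\mathfrak S$ is an absolutely convergent product over primes $p$ of the factors

$$\lim_{j\to\infty}p^{-j(11+n)}\,\#\{X\in\Gamma/p^j\Gamma:\ q\equiv c\equiv0 \bmod p^j\}.$$

Each factor is positive, by Hensel's lemma at $X_0$.

Because $I$ is integrable, the image of the volume measure on $\mathcal B$ under $X\mapsto(q,c)$ has a continuous density, whose value at the origin is $\mathfrak J$. The map is a submersion at $X_0/4$, an interior point of $\mathcal B$. The density is therefore bounded below near the origin, and $\mathfrak J>0$. This completes the proof of Result 1.

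### 3.5 Inequivalent solutions

Möbius inversion shows that requiring coprime charges divides the main term of (6) by $\zeta(8+n)$. Relabellings and the overall sign form a group of order $2\,(3!)^4\,4!\,n!$. Each non-trivial element fixes only a proper subspace of $W$, whose solutions fall within the error term. The number of inequivalent solutions is thus

$$\frac{\kappa_n}{2\,(3!)^4\,4!\,n!\,\zeta(8+n)}\,K^{8+n}+O(K^{8+n-1/33}). \tag{11}$$

If $R$-parity distinguishes $H_d$ from the $L_i$, then $4!$ is replaced by $3!$.

## 4 Analytic Solution

We now take $n\ge3$.

### 4.1 Geometric framing of the problem

The ACCs define the intersection of a quadric and a cubic in the projective space of $W$. The solution of Ref. [1] rests on a line $Y_3B_3$ of double points of the cubic. On that line the three families carry $y,y,-y$.

For these points to remain double with $n$ singlets, every singlet needs charge $\pm y_N$, while the gravitational ACC requires $\bar N=y_N$. For even $n$ this is impossible unless $y_N=0$, so the line is lost.

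### 4.2 Sketch of the method

Any solution $A$ becomes a double point of both the quadric and the cubic once we restrict to its tangent space,

$$W_A=\{Z\in W:\ q(A,Z)=0,\ c(A,A,Z)=0\}.$$

Within $W_A$, the double-point construction of Ref. [6] can be applied. We let $A$ range over a linear space $\Lambda$ of known solutions.

Moving a point of tangency along a linear space is a classical idea, reviewed in Ref. [8]. As explained there, it usually misses rational points, because recovering $A$ from a given solution means solving a quadratic equation. Our new step is to choose $\Lambda$ so that this equation has at least five unknowns and is never definite. It then always has a rational solution.

### 4.3 Derivation of the analytic solution

Let $\Lambda$ be the six-dimensional space of vectors $A(a,b,a',b',v,t)$ with the following entries:

- the charged fields of families 1, 2 and 3 carry $y(a,b)$, $-y(a,b)$ and $y(a',b')$;
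- $H=v$ and $L_4=-v$;
- $N_1=t$, $N_2=-t$, $N_3=3a'-b'$, and $N_j=0$ for $j\ge4$.

Every point of $\Lambda$ solves the ACCs. By polarisation, $\Lambda\subset W_A$ for each $A\in\Lambda$.

**Result 2.** *Let $T$ be a solution. After relabelling its singlets, there is a non-zero integer point $A\in\Lambda$ with $T\in W_A$. The singlet labelled 3 may be chosen freely.*

To prove this, let $Q_i,\dots,N_j$ denote the charges of $T$, and put

$$s=N_1+N_2,\qquad s'=\sum_{j\ne3}N_j.$$

The sums of pairs of singlets other than $N_3$ add up to $(n-2)s'$. If $s'\ne0$, one of them has the sign of $s'$. We may therefore label the singlets so that $s'=0$ or $ss'>0$.

We need a non-trivial zero of the quadratic form $g(A)=c(A,A,T)$ on

$$\Lambda_T=\{A\in\Lambda:\ q(A,T)=0\},$$

which has dimension at least five.

Consider $A_t=A(a,b,a,b,3a,t)$. The square of its entry at any charged field of type $\sigma$ is $y_\sigma(a,b)^2$. Subtracting (5) from $g(A_t)$ leaves only singlet terms:

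$$g(A_t)=s\,t^2-s'(3a-b)^2. \tag{12}$$

The expression $q(A_t,T)$ is linear in $(a,b)$ and independent of $t$. Choose integers $(a,b)\neq(0,0)$ at which it vanishes, so that $A_t\in\Lambda_T$ for every $t$.

If $s'(3a-b)=0$, then $A_0$ is the required zero. Otherwise (12) takes both signs, so $g$ is indefinite on $\Lambda_T$. If it is also degenerate, any non-zero vector in its kernel will do. If not, we use Meyer's theorem: an indefinite non-degenerate rational quadratic form in five or more variables has a non-trivial rational zero [16, Ch. IV, §3.2]. Clearing denominators proves Result 2.

### 4.4 Explicit parameterisation

Define three fixed vectors of $\Gamma$:

$$Z_Q:\ Q_1=-Q_2=1,\qquad Z_N:\ N_1=-N_3=1,\qquad C:\ H=-L_4=1.$$

Note that $C\in\Lambda$. The parameters are the six integers in $A$ and the $13+n$ integers specifying a vector $Z\in\Gamma$. With $m=t^2-(3a'-b')^2$, set

$$
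\begin{aligned}
S&=2am\,Z-m\,q(A,Z)\,Z_Q-2a\,c(A,A,Z)\,Z_N+\delta_{am,0}\,\delta_{q(A,Z),0}\,\delta_{c(A,A,Z),0}\,Z,\\
R&=q(S,S)\,C-2q(C,S)\,S+\delta_{q(S,S),0}\,\delta_{q(C,S),0}\,S,\\
X&=c(R,R,R)\,A-3c(A,R,R)\,R+\delta_{c(R,R,R),0}\,\delta_{c(A,R,R),0}\,R.
\end{aligned}\tag{13}
$$

The last two lines are the steps of Ref. [6], with its fixed double point replaced by $A$. We write $\Phi(A,Z)$ for the polynomial obtained from (13) by deleting the three Kronecker-delta terms.

Both $X$ and $\Phi$ always solve the ACCs, as we verify line by line.

1. The pair $\big(q(A,\cdot),c(A,A,\cdot)\big)$ equals $(2a,0)$ on $Z_Q$ and $(0,m)$ on $Z_N$. Hence $S\in W_A$.
2. Since $C\in W_A$, we have $R\in W_A$. Expanding, and using $q(C,C)=0$, gives $q(R,R)=0$.
3. It follows that every point $xA+zR$ lies on the quadric. There the cubic equals $z^2\big(3x\,c(A,R,R)+z\,c(R,R,R)\big)$, which vanishes at $X$.

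Each delta term contributes only when the vector it multiplies already has the required property.

### 4.5 Right inverse

Given a solution $T$, take $A$ from Result 2 and put $Z=T$. In each line of (13), either the polynomial part or the delta term is a non-zero multiple of $T$, and the other vanishes. Thus **(13) produces every solution, up to equivalence, for every $n\ge3$.**

Here, as in Refs. [1,6], a Kronecker delta tests an equation rather than solving it. It is therefore important to know how much the polynomial part achieves alone.

**Result 3.** *Suppose that a solution $T$ satisfies*

1. *the $N_j^2$ are all different;*
2. *$H+L_4\ne0$;*
3. *$Q_3+8U_3+2D_3+3L_3+6E_3\ne0$;*
4. *$(Q_1-Q_2)(L_1-L_2)\sum_{i=1}^2(3U_i+3D_i+E_i)\ne0$.*

*Then $T$ is equivalent to a value of $\Phi$ at integer parameters.*

These conditions fail only on finitely many hyperplanes of $W$. By Result 1, the fraction of inequivalent solutions of height at most $K$ that $\Phi$ misses is $O(K^{-1/33})$.

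To prove Result 3, we first relabel $T$ so that $g$ is non-degenerate on $\Lambda_T$. We have $q(C,T)=H+L_4\neq0$, so $\Lambda_T$ has dimension five. Also $c(Y,Y,T)=0$ and $c(Y,A,T)=6q(A,T)$. The Gram matrix of $c(\cdot,\cdot,T)$ on $\Lambda\oplus\mathbb QY$ is therefore the matrix of $g$ bordered by the linear form defining $\Lambda_T$. It suffices to make this matrix invertible.

Replace $Y$ by $Y'$, its part in the first two families. This is a change of basis, because $Y-Y'=A(0,0,1,3,3,0)\in\Lambda$. The Gram matrix now splits into four blocks.

*The $v$ and $t$ blocks.* These are $2(H+L_4)$ and $N_1+N_2$. They are non-zero by conditions 2 and 1, for any labelling of the singlets.

*The $(a',b')$ block.* This is the matrix of the binary form

$$g_3(a',b')=(6Q_3+18L_3)a'^2+3U_3(a'+b')^2+3D_3(a'-b')^2+E_3(3a'+b')^2+N_3(3a'-b')^2.$$

Its determinant is an affine function of $N_3$ with slope $g_3(1,3)$. This slope is six times the expression in condition 3. At most one value of $N_3$ makes the determinant vanish. We give the label 3 to a singlet of another charge, and label the rest as in §4.3.

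*The $(a,b,Y')$ block.* This has the form

$$M=\begin{pmatrix}g_{aa}&g_{ab}&\lambda_a\\ g_{ab}&g_{bb}&\lambda_b\\ \lambda_a&\lambda_b&g_{YY}\end{pmatrix}$$

and does not involve the singlets. The entries $g$ depend only on sums over families 1 and 2, and in particular $g_{bb}=\sum_{i=1}^2(3U_i+3D_i+E_i)$. The entry $\lambda_b$ involves only $U,D,E$, while

$$\lambda_a=6(Q_1-Q_2)+18(L_1-L_2)+(\text{terms in }U,D,E).$$

Now $\det M$ is quadratic in $\lambda_a$, with leading coefficient $-g_{bb}$. Consider the four labellings generated by $Q_1\leftrightarrow Q_2$ and $L_1\leftrightarrow L_2$. The alternating sum of $\det M$ over them is

$$-864\,g_{bb}\,(Q_1-Q_2)(L_1-L_2),$$

which is non-zero by condition 4. One of the four labellings therefore has $\det M\ne0$. These exchanges do not affect the other blocks.

With this labelling, $g$ is non-degenerate on $\Lambda_T$, and it has a rational zero by §4.3. Projecting from that zero shows that the rational zeros are Zariski dense in the quadric $g=0$. The quadric is irreducible and spans $\Lambda_T$, so its rational points are not contained in finitely many hyperplanes of $\Lambda_T$.

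We use this to avoid the zeros of four linear forms in $A$:

$$a,\qquad t+(3a'-b'),\qquad t-(3a'-b'),\qquad c(A,T,T).$$

None of them vanishes identically on $\Lambda_T$, because none is a multiple of $q(A,T)$. Indeed, $a$ is a non-zero form that vanishes at $C$, whereas $q(C,T)\ne0$. The other three contain $t$, with coefficients $1$, $1$ and $N_1^2-N_2^2$, whereas $q(A,T)$ does not.

Choose an integer zero $A\in\Lambda_T$ of $g$ at which all four are non-zero. Then $S=2amT$ and $R=-8a^2m^2q(C,T)\,T$, so

$$\Phi(A,T)=1536\,(am)^6\,q(C,T)^3\,c(A,T,T)\;T. \tag{14}$$

The prefactor is non-zero, which proves Result 3.

### 4.6 The non-supersymmetric case

Remove $H$ and $L_4$, and take $n\ge5$. In $\Lambda$, let $v$ give the charges $N_4=v$ and $N_5=-v$ instead. Use $v=0$ in $A_t$, and take $C=A(0,0,1,3,0,0)$, which is third-family hypercharge.

Equation (12) is unchanged, and so is the proof of Result 2. In the proof of Result 3, we now have $Y-Y'=C$. The $v$ block becomes $N_4+N_5$, which is non-zero by condition 1, and $q(C,T)$ is the expression in condition 3.

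The parameterisation (13) and Result 3, with condition 2 dropped, therefore hold for the SM with any $n\ge5$. The even cases $n\ge6$ were not covered by Ref. [6].

## 5 Checks of the Solutions

For $n=3$ we have $s=s'$, so (12) vanishes for every $T$ when $t=3a-b$. After exchanging families 2 and 3, these points $A_t$ form the line $Y_3B_3$ of Ref. [1]. That solution thus corresponds to the case in which a zero of $g$ can be written down without Meyer's theorem.

For a hand check with $n=4$, take $A=A(1,1,0,0,1,1)$, and let $Z$ have $H=N_4=1$ and $L_3=N_3=-1$. The non-zero entries of $R$ are

$$Q_1=-Q_2=4,\quad L_3=8,\quad L_4=-2,\quad H=-6,\quad N_1=16,\quad N_3=N_4=-8.$$

Then $c(R,R,R)=3648$ and $c(A,R,R)=320$. The vector $\Phi/192$ has $D_i=0$ and

$$
\begin{gathered}
Q=(-1,1,0),\quad U=(-38,38,0),\quad E=(76,-76,0),\\
L=(-57,57,-40,-9),\quad H=49,\quad N=(-61,-19,40,40).
\end{gathered}
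$$

The charges of each type sum to zero, so (1) holds. The quadratic ACC reads $2-5776+11552-8179+2401=0$. In the cubic, the doublets contribute $105840$ and the singlets $-105840$.

We can also compare (11) with the published $n=3$ counts [1]. These rise from $598\,267\,488$ to $1\,628\,002\,737$ between heights 9 and 10, a local exponent of about 10 in $2K+1$. The limiting exponent is 11. At height 10, distinguishing $H_d$ multiplies the count by $3.74$, and the limiting factor is 4.

## 6 Examples of Filters

Result 1 settles the large-height behaviour of any filter built from linear conditions. A linear form that vanishes on $W$ must have equal coefficients on all fields of a given type. Any other linear condition is therefore met by a vanishing fraction of the atlas.

For example, a dynamically generated $\mu$ term requires $H+L_4+N_j=0$ for some $j$. Ref. [1] finds that 11% of assignments pass its $\mu$ filter at height 10. The fraction tends to zero as the height grows.

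Likewise, a renormalisable $R$-parity violating coupling is allowed only if one of

$$L_i+L_j+E_k,\qquad L_i+Q_j+D_k,\qquad L_i+H,\qquad U_i+D_j+D_k$$

vanishes. At height 10, only 14% of assignments forbid all such couplings [1]. This fraction tends to 100%.

## 7 Summary

Equation (13) extends the analytic solution of Ref. [1] from three singlets to every $n\ge3$, and removes the restriction to odd $n$ inherent in the earlier double-point constructions. Its polynomial part reaches every solution outside an explicit finite set of hyperplanes. Equation (11) gives the size of the atlas at large height for every $n\ge2$, and shows that those hyperplanes contain a vanishing fraction of it.

Some limitations remain. The parameterisation is many-to-one, and inverting it requires a zero of a quadratic form in five or six variables. On the exceptional hyperplanes it may still need Kronecker deltas. We have not treated the parameterisation for $n\le2$ or the count for $n\le1$. Finally, (10) determines $\kappa_n$, but we have not evaluated it numerically.
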